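\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbf Z}
\newcommand\N{\mathbf N}
\newcommand\R{\mathbf R}
\newcommand\F{\mathbf F}
\newcommand\cP{\mathcal P}
\newcommand\cM{\mathcal M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lin}{span}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\title[A dichotomy for vector partition functions]
{Evaluating vector partition functions in varying dimension:
a dichotomy for unimodular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector partition function can be evaluated in polynomial time when the
dimension is fixed, while in varying dimension even two-rowed contingency tables
are $\#$P-hard to count. We find the boundary for unimodular matrices. On every
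minor-closed class of regular matroids, evaluation is either polynomial or
$\#$P-hard, and there are exactly two sources of hardness: two-rowed tables and
chains of copies of~$K_4$. The same algorithm counts the solutions of integer
programs with bounded coefficients and primal treedepth~$d$ in polynomial time.
The exponent is $2^{\Theta(d)}$, which is necessary under the Exponential Time
Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be an integer matrix with $n$ columns $B_e$, $e\in E$, whose kernel
contains no nonzero nonnegative vector. Its \emph{vector partition function} is
\begin{equation}
  \phi_B(b)=\#\{\,x\in\N^E : Bx=b\,\}.
\end{equation}
Numbers of contingency tables and of integer flows are of this form, with a
matrix that is \emph{unimodular}: it has full row rank, and its maximal minors
lie in $\{0,\pm1\}$. We ask for which matrices $\phi_B(b)$ can be computed in
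time polynomial in the binary encoding length $L$ of $(B,b)$. We begin with the
known results on both sides of this question. Our matroid terminology is that
of~\cite{Oxley}, and $M(B)$ is the matroid of the columns of~$B$.

\subsection{Summation in fixed dimension}

The basic positive result is due to Barvinok~\cite{Barvinok}; see \cite{XZ} for
a recent alternative algorithm. We need its version with polynomial
weights~\cite{DHKW}. Throughout, $g$ denotes some function of the parameters
shown.

\begin{theorem}[\cite{Barvinok,DHKW}]\label{th:barvinok}
Let a rational polytope $\Pi\subseteq\R^k$ be given by inequalities, and a
rational polynomial $h$ in dense encoding, with total encoding length~$\ell$.
Then $\sum_{z\in\Pi\cap\Z^k}h(z)$ can be computed in time $g(k)\,\ell^{O(k^2)}$.
\end{theorem}

Indeed, a Taylor expansion of Barvinok's formula for
$\sum_z e^{\tau\langle c,z\rangle}$ gives the sums $\sum_z\langle c,z\rangle^j$
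for generic $c$, and interpolation in $c$ gives the sums of all monomials.

\subsection{Walls, chambers, and quasipolynomials}\label{s:walls}

For $X\subseteq E$, let $V_X$, $C_X$ and $L_X$ be the vector space, the cone and
the lattice generated by the columns in $X$, and let $\phi_X$ be their partition
function. A \emph{wall} of $X$ is a hyperplane of $V_X$ spanned by columns
in~$X$. The walls cut $C_X$ into closed full-dimensional cones, which we call
\emph{chambers}.

Let $N$ be the number of walls of $E$. This is the number of cocircuits of
$M(B)$, that is, of minimal supports of nonzero vectors in the row space. No
subset $X$ has more than $N$ walls, because adding a fixed basis of $M(B)/X$
extends distinct walls of $X$ to distinct walls of~$E$. Let $D$ be the least
common multiple of the nonzero entries of all primitive integer vectors of
minimal support in the row space. This is one of the imbalance measures
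of~\cite{ENV}, and $D=1$ for unimodular matrices.

The coordinates of a column with respect to any basis of columns are ratios of
entries of such vectors. Hence $DL_X$ lies in the lattice generated by any basis
of~$X$. The structure theorem for partition functions therefore takes the
following form.

\begin{theorem}[\cite{Sturmfels,BV}]\label{th:chambers}
On the intersection of a closed chamber of $X$ with a coset of $DL_X$ in $L_X$,
the function $\phi_X$ agrees with a polynomial of degree at most~$|X|$.
\end{theorem}

Computing these polynomials by interpolation is a familiar method
\cite{Mount,DS}. In varying dimension, however, they are in general too large to
write down.

\subsection{Hardness and width parameters}

Dyer, Kannan and Mount~\cite{DKM}, building on~\cite{DF}, showed that counting
$2\times t$ contingency tables is $\#$P-hard. These tables are the integer flows
in the graph $K_{2,t}$. On the other hand, some families of unbounded dimension
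have determinantal counting formulas, such as the polytopes of Stanley and
Pitman~\cite{SP}. Practical algorithms for general networks are given
in~\cite{BDV}.

The \emph{connectivity} of a set $X$ in a matroid is
$\lambda(X)=\rk X+\rk(E\setminus X)-\rk E$. In a representation it equals
$\dim(V_X\cap V_{E\setminus X})$. It is symmetric, subadditive and invariant
under duality, and it does not increase in minors. A \emph{branch decomposition}
is a tree with leaf set $E$ and inner nodes of degree three. Its width is the
largest connectivity of the set of leaves on one side of an edge, and the least
possible width is the \emph{branch-width}. (We omit the customary summand~$1$.)

Cunningham and Geelen~\cite{CG} solve integer programs with nonnegative matrices
of bounded branch-width by dynamic programming over the spaces
$V_X\cap V_{E\setminus X}$. Their running time is polynomial in the numerical
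value of~$b$. For counting, bounded branch-width alone cannot give polynomial
time in $L$ unless $\mathrm{FP}=\#\mathrm P$, since $K_{2,t}$ is
series--parallel. Under a stronger assumption, bounded primal treedepth and
bounded coefficients, \emph{optimization} is fixed-parameter tractable
\cite{AH,KLO}. Those algorithms use Graver bases and do not count solutions.

\subsection{The contribution of this paper}

Let $H_t$ be the graph on the vertices $u_0,v_0,\dots,u_t,v_t$ in which both
$u_{j-1}$ and $v_{j-1}$ are joined to both $u_j$ and $v_j$, for $1\le j\le t$,
and which has the two further edges $u_0v_0$ and $u_tv_t$. It is a chain of $t$
copies of $K_4$, joined by $2$-sums along disjoint edges. Duality commutes with
$2$-sums, and $M(K_4)$ is isomorphic to its dual by a map preserving each pair
of disjoint edges. So $M(H_t)$ is isomorphic to its dual.

\begin{theorem}\label{th:main}
Let $\cM$ be a minor-closed class of regular matroids. Consider the problem of
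computing $\phi_B(b)$ for a unimodular matrix $B$ with $M(B)\in\cM$. The
following conditions are equivalent.
\begin{enumerate}
\item[(a)] For some $t$, neither $M(K_{2,t})$ nor $M(H_t)$ belongs to $\cM$.
\item[(b)] The number of cocircuits of the matroids in $\cM$ is bounded by a
polynomial in their number of elements.
\end{enumerate}
If they hold, the problem can be solved in polynomial time. Otherwise it is
$\#$P-hard under Turing reductions.
\end{theorem}

The equivalence is a statement about binary matroids, which we prove in
Section~\ref{s:matroids}. The hardness is proved in Section~\ref{s:hard}.

In Section~\ref{s:algorithm} we give an algorithm for arbitrary integer matrices
of branch-width $w$ that runs in time $g(w)(NDL)^{O(w^2)}$. It uses the scheme
of~\cite{CG}, but it stores quasipolynomials on half-open cones instead of tables
of values. It also applies to block-structured integer programs, which need not
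be unimodular. For bounded coefficients and primal treedepth $d$ we obtain a
polynomial counting algorithm with exponent $2^{O(d)}$. We show that, in contrast
to optimization, the exponent must grow exponentially with $d$ under the
Exponential Time Hypothesis (Section~\ref{s:treedepth}).We know of no earlier classification of this kind, nor of a conjecture predicting
one. We do not claim a dichotomy beyond the unimodular case.

\section{Binary matroids with many circuits}\label{s:matroids}

It is convenient to dualize. Let $N_t=M(K_{2,t})^*$ be the \emph{doubled
circuit}, a circuit of size $t$ in which every element has been replaced by two
parallel ones. In this section, elements are vectors over $\F_2$, and contracting
a set means passing to the quotient by its span.

\begin{theorem}\label{th:circuits}
For every $t\ge2$ there are constants $w$ and $c$ with the following property. A
binary matroid with $n$ elements and with no minor isomorphic to $N_t$ or
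$M(H_t)$ has branch-width at most $w$ and at most $(n+1)^c$ circuits.
\end{theorem}

The bound on the branch-width is known. By the grid theorem of Geelen, Gerards
and Whittle~\cite{GGW}, the matroids representable over a fixed finite field that
exclude the cycle matroid of a fixed planar graph as a minor have bounded
branch-width. This applies to~$N_t$. The bound on the number of circuits follows
at once from Lemmas~\ref{l:switch} and~\ref{l:minor} below, with $k=3w$.

\subsection{From many circuits to independent switches}

A \emph{$k$-switchboard of length $T$} is a binary matroid whose ground set is
partitioned into a singleton $\{z\}$ and nonempty sets $P_1,Q_1,\dots,P_T,Q_T$,
such that $\lambda(P_j\cup Q_j)\le k$ for all $j$, and each of the $2^T$ sets
\begin{equation}\label{eq:transversal}
  \{z\}\cup R_1\cup\dots\cup R_T,\qquad R_j\in\{P_j,Q_j\},
\end{equation}
is a circuit. We call $P_j\cup Q_j$ a \emph{block}. To \emph{discard} it is to
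contract $P_j$ and delete $Q_j$. This leaves a $k$-switchboard.

The replacement argument in the next proof is the usual one for matroid parse
trees~\cite{Hlineny}.

\begin{lemma}\label{l:switch}
For all $w$ and $T$ there is a constant $c$ such that every binary matroid with
$n$ elements, branch-width at most $w$, and more than $(n+1)^c$ circuits has a
minor that is a $3w$-switchboard of length~$T$.
\end{lemma}

\begin{proof}
Put $k=3w$, $K=k^2+k+1$ and $c=(4T+5)K$. By the Sauer--Shelah lemma~\cite{Sauer},
there is a set $S$ of $c$ elements such that every subset of $S$ has the form
$C\cap S$ for a circuit~$C$.

First we split $S$ into weakly connected parts. Root a branch decomposition of
width at most $w$ by subdividing an edge. Repeatedly cut off a lowest remaining
subtree with at least $K$ leaves in~$S$. Each piece has at most $2K$ such leaves,
so we obtain $h\ge2T+2$ pieces by cutting at most $h$ edges. At most $h/2$ pieces
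meet four or more of the cut edges. The leaf set of any other piece has
connectivity at most $3w$, by subadditivity. Hence there are disjoint sets
$X_0,\dots,X_T$ with $\lambda(X_j)\le k$ and $|X_j\cap S|\ge K$. Choose
$z\in X_0\cap S$.

Let $W_j=\lin X_j\cap\lin(E\setminus X_j)$. Call $Y\subseteq X_j$
\emph{admissible} if it is independent and its sum lies in $W_j$. Its \emph{type}
consists of this sum and the subspace $W_j\cap\lin Y$. There are at most
$2^{k+k^2}<2^K$ types. So fewer than $2^K$ admissible sets are \emph{lonely},
that is, alone in their type. The empty set is lonely.

For $1\le j\le T$, choose a subset $S_j$ of $X_j\cap S$ that is not the
intersection of $S$ with a lonely set. Let $C$ be a circuit with
$C\cap S=\{z\}\cup S_1\cup\dots\cup S_T$. Each $C\cap X_j$ is admissible and not
lonely. It is therefore nonempty, and there is another admissible set
$Y_j\subseteq X_j$ of the same type.

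Let $C'$ be any circuit with $z\in C'$ and $C'\cap X_j=C\cap X_j$. We claim that
$C''=(C'\setminus X_j)\cup Y_j$ is a circuit. Its sum is zero. It is the disjoint
union of two independent sets, so its nullity is the dimension of
\[
  \lin(C'\setminus X_j)\cap\lin Y_j
  =\lin(C'\setminus X_j)\cap W_j\cap\lin Y_j .
\]
This space depends only on the type of $Y_j$. Thus $C''$ has the same nullity as
$C'$, namely one, and the claim follows.

We may therefore replace $C\cap X_j$ by $Y_j$ for any set of indices $j$. Delete
the elements that lie in none of the resulting circuits, and contract those,
other than $z$, that lie in all of them. The sets
$P_j=(C\cap X_j)\setminus Y_j$ and $Q_j=Y_j\setminus C$ are nonempty, because
distinct circuits are incomparable. They form the required switchboard.
\end{proof}

\subsection{From independent switches to the two minors}

We now apply Ramsey's theorem to a representing matrix, as is common in the study
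of unavoidable minors~\cite{DOOV}.

\begin{lemma}\label{l:minor}
For all $k$ and $t\ge2$, every sufficiently long $k$-switchboard has a minor
isomorphic to $N_t$ or to $M(H_t)$.
\end{lemma}

\begin{proof}
We will discard blocks several times. Each time, the number of blocks kept tends
to infinity with the number of blocks given, for fixed~$k$. Let $\cP$ be the
union of the current sets $P_j$. It is independent, and
\begin{equation}\label{eq:sums}
  z=\sum_{p\in\cP}p,\qquad \sum_{q\in Q_j}q=\sum_{p\in P_j}p .
\end{equation}

\smallskip\noindent\emph{Step 1: We may assume that the rank is at most
$|\cP|+k$.}
Modulo $\lin\cP$, let $\bar V_j$ be the image of $\lin Q_j$. Let
$\bar U_j\subseteq\bar V_j$ be the image of the intersection of the span of block
$j$ with the span of its complement. Then $\dim\bar U_j\le k$. In any relation
$\sum_j\bar v_j=0$ with $\bar v_j\in\bar V_j$ we have $\bar v_j\in\bar U_j$, as
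one sees by lifting the relation and grouping its terms by blocks.

Take a maximal subfamily of the $\bar U_j$ whose sum is direct. If it has fewer
than $T'$ members, its sum has at most $2^{kT'}$ vectors and meets every other
$\bar U_j$ nontrivially. Then many of the $\bar U_j$ share a nonzero vector. We
keep these, factor out the vector, and repeat. After at most $k$ repetitions we
have many blocks and a space $\bar\Omega$, contained in all their $\bar U_j$,
such that the sum of the spaces $\bar U_j/\bar\Omega$ is direct. By the previous
paragraph, the sum of the spaces $\bar V_j/\bar\Omega$ is direct too. Discard the
other blocks.

Choose $Z_j\subseteq Q_j$ mapping to a basis of $\bar V_j/\bar\Omega$, and
contract all the $Z_j$. A circuit~\eqref{eq:transversal} contains the sets $Z_j$
with $R_j=Q_j$, and the union of the other sets $Z_j$ is independent modulo its
span. So the result is again a $k$-switchboard. Its rank is at most
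$|\cP|+\dim\bar\Omega\le|\cP|+k$.

\smallskip\noindent\emph{Step 2: A normal form.}
Write the ambient space as $\lin\cP\oplus\Omega$ with $\dim\Omega\le k$. From
$\lambda(P_j\cup Q_j)\le k$ and Step~1 we get
\[
  \rk(P_j\cup Q_j)\le|P_j|+2k,\qquad
  \rk\bigl(E\setminus(P_j\cup Q_j)\bigr)\le|\cP\setminus P_j|+2k .
\]
By the first inequality, $Q_j$ falls into at most $4^k$ classes of vectors that
agree outside the coordinates $P_j$. By the second, $P_j$ falls into at most
$4^k$ classes of coordinates that agree on all elements outside block~$j$. Label
the classes in each block by integers up to $4^k$.

By the pigeonhole principle and Ramsey's theorem for pairs, we may assume the
following after discarding blocks. All blocks use the same labels. The
$\Omega$-component of $q\in Q_j$ depends only on the label of $q$. For
$p\in P_i$, the $p$-coordinate of $q\in Q_j$ is $\alpha(q,p)$ if $i<j$ and
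$\beta(q,p)$ if $i>j$, where $\alpha$ and $\beta$ depend only on the two labels.

Identify subsets of $\cP$ with their sums. For $q\in Q_j$ we can now write
\begin{equation}\label{eq:normal}
  q=c(q)+\gamma(q)+\sum_{i>j}\delta_i(q),\qquad
  \delta_i(q)=\{\,p\in P_i:\alpha(q,p)\ne\beta(q,p)\,\},
\end{equation}
with $\gamma(q)\subseteq P_j$. Here $c(q)$ has the same $\Omega$-component as $q$
and has $p$-coordinate $\alpha(q,p)$ for every $p\in\cP$. Both $c(q)$ and
$\delta_i(q)$ depend only on the label of $q$. We abbreviate
$\delta(q)=\delta_j(q)$.

Suppose block $j$ is neither the first nor the last. Read the second equation
of~\eqref{eq:sums} in an earlier block, in a later block, and in block~$j$. The
first two readings give $\sum_q\alpha(q,p)=\sum_q\beta(q,p)=0$ for every label
of~$p$. With the third we find that, as $q$ runs through $Q_j$,
\begin{equation}\label{eq:parity}
  \begin{gathered}
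  \text{every $p\in P_j$ lies in an even number of the sets $\delta(q)$}\\
  \text{and in an odd number of the sets $\gamma(q)$.}
  \end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: Four patterns.}
Every such block has elements $q,q'\in Q_j$ and $p,p'\in P_j$, as far as they are
named, with one of these properties:
\begin{enumerate}
\item[(i)] $p\in\gamma(q)\setminus\delta(q)$;
\item[(ii)] $p\in\delta(q)\cap\delta(q')$ and $p'\in\delta(q)\setminus\delta(q')$;
\item[(iii)] $p,p'\in\delta(q)=\delta(q')$, with
  $p\in\gamma(q)\setminus\gamma(q')$ and $p'\in\gamma(q')\setminus\gamma(q)$;
\item[(iv)] $\gamma(q)=\delta(q)=\delta(q')\ne\emptyset$ and $\gamma(q')=\emptyset$.
\end{enumerate}
Indeed, suppose that (i)--(iii) do not occur. Then $\gamma(q)\subseteq\delta(q)$
for all $q$, and any two sets $\delta(q)$ are equal or disjoint.
By~\eqref{eq:parity} one of them, say $\Delta$, is nonempty. The sets $\gamma(q)$
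with $\delta(q)=\Delta$ form a chain. By~\eqref{eq:parity} again, each
$p\in\Delta$ lies in some but not in all of them. So the largest is $\Delta$ and
the smallest is empty, which is~(iv).

After discarding blocks, we may assume that all blocks show the same pattern with
the same labels. We denote the witnesses in block $j$ by $q_j,q_j',p_j,p_j'$.

\smallskip\noindent\emph{Step 4: The minors.}
In each case we keep as many blocks as we need and renumber them. In the first
three cases we contract all elements of $\cP$ that we do not keep, and we delete
the other elements that are not mentioned. The vectors $c=c(q_j)$ and
$c'=c(q'_j)$ then lie in
\begin{equation}\label{eq:global}
  \Omega+\lin\Bigl\{\sum_i p_i,\ \sum_i p_i'\Bigr\},
\end{equation}
where the sums run over the elements kept.

\emph{Case} (i). Use the blocks $0,\dots,t$ and keep $p_1,\dots,p_t$.
By~\eqref{eq:normal}, $q_0=c$ and $q_j=c+p_j$ for $j\ge1$. Contract $q_0$
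and~$z$. Then $q_j=p_j$, and by~\eqref{eq:global} the only relation among the
$p_j$ is that their sum vanishes. This is~$N_t$.

\emph{Case} (ii). Use the blocks $0,\dots,2t$ and keep $p_i,p_i'$ for odd~$i$.
For even $j$ we have
\[
  q_j=c+\sum_{i>j}(p_i+p_i'),\qquad q_j'=c'+\sum_{i>j}p_i .
\]
Contract all these $q_j$, together with $q_0'$ and $q_{2t}'$. Their span is
generated by $c$, $c'$, $\sum_ip_i$ and the vectors $p_i+p_i'$.
By~\eqref{eq:global}, the relations among the $p_i$ and $p_i'$ are now generated
by $p_i=p_i'$ and $\sum_ip_i=0$. This is again~$N_t$.

\emph{Case} (iii). Let $s=t+2$. Use the blocks $0,\dots,s+1$ and keep $p_j,p_j'$
for $j\le s$. Contract $q_{s+1}=c$ and $q'_{s+1}=c'$, and delete block~$0$.
By~\eqref{eq:global}, the elements $p_1,p_1',\dots,p_s,p_s'$ remain independent.
For $1\le j\le s$ we have
\[
  q_j=p_j+\sum_{i>j}(p_i+p_i'),\qquad q_j'=p_j'+\sum_{i>j}(p_i+p_i').
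\]
This is the cycle matroid of the graph with the edges $p_j=u_{j-1}u_j$,
$p_j'=v_{j-1}v_j$, $q_j=u_{j-1}v_j$ and $q_j'=v_{j-1}u_j$, where $u_s=v_s$.
Shortening the paths $u_1u_0v_1$ and $u_{s-1}u_sv_{s-1}$ to edges exhibits $H_t$
as a minor.

\emph{Case} (iv). Use the blocks $1,2,3$. By~\eqref{eq:normal},
$q_1'+q_2=c+c'=q_2'+q_3$. So four elements of the circuit
$\{z\}\cup Q_1\cup Q_2\cup Q_3$, none of them $z$, have sum zero. This is
impossible.
\end{proof}

\section{The two hard families}\label{s:hard}

We describe the hard instances by inequalities. Let $\Pi=\{\,y:Ay\le c\,\}$ be
bounded, where $A$ is totally unimodular of full column rank and $c$ is integral.
Eliminating $y$ from the slack vector $c-Ay$ identifies the integer points of
$\Pi$ with the nonnegative integer solutions of a unimodular system $Bx=b$. The
matroid $M(B)$ is dual to the matroid of the rows of~$A$. Since $\Pi$ has
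integral vertices, its volume can be read off from the values $\phi_B(b)$,
$\phi_B(2b),\dots$ by interpolating the Ehrhart polynomial. It is therefore
enough to show that volumes are hard to compute.

For the first family this is the theorem of Dyer and Frieze~\cite{DF}: computing
the volume of $\{\,y:0\le y_j\le a_j,\ \sum_jy_j\le s\,\}$ is $\#$P-hard. The row
matroid of this system is a minor of a doubled circuit. For the second family we
need a new reduction.

\begin{lemma}\label{l:hard}
It is $\#$P-hard to compute the volume of a polytope defined by a totally
unimodular system with row matroid $M(H_t)/u_0v_0$, where $t$ is part of the
input.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_t$ be positive integers. It is $\#$P-hard to compute the number
$\nu$ of vectors $\varepsilon\in\{\pm1\}^t$ with $\sum_j\varepsilon_ja_j=0$. Put
$K=2+\sum_ja_j$ and $u_0=v_0=0$. Let $V(s)$ be the volume of the polytope in
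$\R^{2t}$ given by $u_t-v_t\le s$ and, for $1\le j\le t$,
\begin{equation}\label{eq:chain}
\begin{aligned}
  u_j-u_{j-1}&\ge a_j, &\qquad u_j-v_{j-1}&\le K+a_j,\\
  v_j-v_{j-1}&\ge 0, & v_j-u_{j-1}&\le K .
\end{aligned}
\end{equation}
This system of difference constraints is totally unimodular and has the stated
row matroid.

Let $\rho_j$ be the image, under the function $u_j-v_j$, of Lebesgue measure on
the polytope in $\R^{2j}$ defined by the first $j$ groups of
inequalities~\eqref{eq:chain}. Thus $\rho_0$ is the unit mass at $0$, and
$V'=\rho_t$.

Fix $x=u_{j-1}-v_{j-1}$. Then $\xi=u_j-u_{j-1}-a_j$ ranges over $[0,K-x]$, and
$\eta=v_j-v_{j-1}$ ranges over $[0,K+x]$. The equation $u_j-v_j=a_j+y$ says that
$\eta=\xi+x-y$. It leaves for $\xi$ an interval of length
$(K-\max\{|x|,|y|\})_+$. Hence
\[
  \rho_j(a_j+y)=\int\bigl(K-\max\{|x|,|y|\}\bigr)_+\,d\rho_{j-1}(x).
\]
Differentiating twice in the sense of distributions, we obtain
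\begin{equation}\label{eq:second}
  \rho_j''(a_j+y)=-\rho_{j-1}(y)-\rho_{j-1}(-y)\qquad\text{for $|y|<K$.}
\end{equation}

Let $\mu_0=\rho_0$, and let $\mu_j$ be the sum of the images of $\mu_{j-1}$ under
the two maps $x\mapsto a_j\pm x$. By~\eqref{eq:second} and induction,
$\rho_j^{(2j)}=(-1)^j\mu_j$ on the interval $|s|<K-a_1-\dots-a_j$. In particular,
$V^{(2t+1)}=(-1)^t\mu_t$ on $(-2,2)$.

The measure $\mu_t$ is supported on the integers and has mass $\nu$ at~$0$. So
$V$ is a polynomial of degree at most $2t$ on each of $[-1,0]$ and $[0,1]$, and
the derivatives of order $2t$ of these polynomials differ by $(-1)^t\nu$. The two
polynomials are determined by the values $V(i/2t)$ with $|i|\le2t$. A dilation by
$2t$ makes the right-hand sides integral.
\end{proof}

\begin{remark}
The second family is needed, since $H_t$ has no $K_{2,5}$ minor. (Apart from its
ends, it is one of the strips of Ding~\cite{Ding}.) To see this, call
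$\{u_j,v_j\}$ level~$j$. Two disjoint connected vertex sets occupy intervals $I$
and $J$ of levels, and together they fill the levels in $I\cap J$. Let $I^+$ and
$J^+$ be these intervals enlarged by one level at each end. A further connected
set, disjoint from both and adjacent to both, meets $I^+$ and $J^+$. If
$I^+\cap J^+\ne\emptyset$, it meets one of the at most two levels in
$(I^+\cap J^+)\setminus(I\cap J)$. Otherwise it meets the end level of $I^+$ that
faces~$J^+$. So there are at most four disjoint such sets.
\end{remark}

\section{Counting along a branch decomposition using half-open cones}
\label{s:algorithm}

We return to an arbitrary integer matrix $B$, with $N$ and $D$ as in
Section~\ref{s:walls}. What remains is to turn the two bounds of
Theorem~\ref{th:circuits} into an algorithm.

\begin{theorem}\label{th:algorithm}
If $M(B)$ has branch-width at most $w$, where $w\ge1$, then $\phi_B(b)$ can be
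computed in time $g(w)\,(NDL)^{O(w^2)}$.
\end{theorem}

\subsection{The table of a set of columns}\label{s:table}

For $X\subseteq E$, only a low-dimensional slice of $\phi_X$ matters. We define
\[
  K_X=C_X\cap(V_{E\setminus X}+\R b),\qquad \Lambda_X=L_X\cap\lin K_X .
\]
The cone $K_X$ has dimension at most $\lambda(X)+1$.

Let $X$ be the disjoint union of $X_1$ and $X_2$, and let $q\in K_X$. If
$q=q_1+q_2$ with $q_i\in C_{X_i}$, then $q_1=q-q_2$ lies in
$V_{E\setminus X_1}+\R b$, and similarly for~$q_2$. Therefore
\begin{equation}\label{eq:convolution}
  \phi_X(q)=\sum_{\substack{q_1+q_2=q\\ q_i\in K_{X_i}\cap\Lambda_{X_i}}}
  \phi_{X_1}(q_1)\,\phi_{X_2}(q_2).
\end{equation}

The walls of $X$ that do not contain $K_X$ cut it into closed cones of the same
dimension, which we call \emph{cells}. The relative interior of a cell lies in a
single face of the arrangement of all walls of $X$, and this face is contained
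in~$C_X$. So each cell lies in a chamber. By Theorem~\ref{th:chambers}, $\phi_X$
is a polynomial of degree at most $n$ on the intersection of a cell with a coset
of $D\Lambda_X$ in $\Lambda_X$.

Cells overlap on their boundaries, and~\eqref{eq:convolution} must count each
point once. We use the half-open decomposition of K\"oppe and
Verdoolaege~\cite{KV}. Choose a vector $y$ in the relative interior of some cell,
and assign $q\in K_X$ to the cell containing $q+\varepsilon y$ for all small
$\varepsilon>0$. This cell exists and is unique. The points assigned to a cell
form a \emph{half-open cell}, obtained by making strict those of its inequalities
that $y$ violates. The half-open cells partition $K_X$.

The \emph{table} of $X$ lists the half-open cells, together with one polynomial
for each cell and each coset, written in a basis of $\Lambda_X$.

\subsection{Merging two tables}\label{s:merge}

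\begin{proof}[Proof of Theorem~\ref{th:algorithm}]
The algorithm of Oum and Seymour~\cite{OS} finds a branch decomposition of width
$O(w)$ in time $g(w)L^{O(1)}$. We root it by subdividing an edge, and we identify
each node with the set $X$ of leaves below it. All cones $K_X$ then have
dimension at most $k$, for some $k=O(w)$.

We first list the walls of each $X$, adding one column $B_e$ at a time; compare
\cite{Seymour}. If the rank increases, the new walls are the old span and the
sums of $\R B_e$ with the old walls. Otherwise every new wall is an old wall or
has the form $(H\cap H')+\R B_e$ for two old walls $H,H'$, and we test these
candidates. No list of walls is longer than $N$, so this takes time
$(NL)^{O(1)}$. The walls of $E$ also give~$D$.

Linear programming and Hermite normal forms give $K_X$ and a basis of
$\Lambda_X$. The cells can be listed, each with an interior point, in time
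$(NL)^{O(k)}$. All these data are computed directly from $B$ and $b$, and their
entries have polynomial length.

We now compute the tables from the leaves upward. For a single column, $\phi_X$
equals $1$ on $K_X\cap\Lambda_X$. Suppose that the tables of the children $X_1$
and $X_2$ of $X$ are known.

For a given $q\in K_X\cap\Lambda_X$, split the sum~\eqref{eq:convolution}
according to the half-open cells and the cosets that contain $q_1$ and $q_2$.
There are $(2ND)^{O(k)}$ parts. Each part is the sum of a polynomial of degree at
most $n$ over the integer points of a polyhedron in at most $2k$ variables. The
polyhedron is bounded because $C_E$ is pointed. After clearing denominators, its
strict inequalities can be replaced by weak ones. So Theorem~\ref{th:barvinok}
evaluates $\phi_X(q)$.

Next identify $\Lambda_X$ with $\Z^{k'}$, where $k'\le k$. Fix a cell and a
residue $\rho\in\{0,\dots,D-1\}^{k'}$. Since the cell is a full-dimensional cone,
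a suitable multiple $z\in\Z^{k'}$ of its interior point has polynomial length and
is such that the whole grid
\begin{equation}\label{eq:grid}
  \rho+D\bigl(z+\{0,\dots,n\}^{k'}\bigr)
\end{equation}
lies in the cell. We evaluate $\phi_X$ on this grid and find the polynomial by
interpolation.

The interpolated values are true numbers of solutions of systems of polynomial
encoding length, so they have polynomial length themselves. Hence every table has
size $g(w)(NDL)^{O(k)}$, whatever its height in the tree. There are fewer than
$2n$ tables, and the time bound follows. Finally, $\phi_B(b)$ is zero if
$b\notin K_E\cap\Lambda_E$, and otherwise it is read from the table of~$E$.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (a). Regular matroids are binary, so Theorem~\ref{th:circuits} applies to
the duals of the matroids in $\cM$. It gives (b) and a bound on the branch-width.
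Since $D=1$, the algorithm of Theorem~\ref{th:algorithm} runs in polynomial time.

Assume that (a) fails. Each of the two families is a chain in the minor order, so
$\cM$ contains one of them entirely. The matroid $N_t$ has $2t$ elements and at
least $2^t$ circuits. The graph $H_t$ has $4t+2$ edges and at least $2^t$ cycles:
take the two end edges and either perfect matching between each pair of
consecutive levels. By duality, (b) fails. The problem is $\#$P-hard by the
theorem of Dyer and Frieze or by Lemma~\ref{l:hard}, as explained in
Section~\ref{s:hard}.
\end{proof}

\begin{example}
Let $B$ be the incidence matrix of an acyclic digraph, with redundant rows
removed. Then $\phi_B(b)$ counts the nonnegative integer flows with demands $b$,
and the cocircuits are the minimal edge cuts. An outerplanar multigraph has
$O(n^2)$ of them, because within a block each side of a minimal cut is an arc of
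the outer cycle. So flows in outerplanar networks can be counted in polynomial
time, with demands in binary. For series--parallel networks the problem is
$\#$P-hard, and so it is for networks with no $K_{2,5}$ minor.
\end{example}

\subsection{Block-structured integer programs}\label{s:treedepth}

A matrix has \emph{primal treedepth} at most $d$ if its columns can be arranged
in a rooted forest with at most $d$ levels such that the support of every row
lies on a path from a root to a leaf. Two-stage and multistage stochastic
programs are the standard examples.

\begin{theorem}\label{th:treedepth}
Let $B$ be an integer matrix of primal treedepth at most $d$ with entries of
absolute value at most $\Delta$, where $\Delta\ge1$. The integer solutions of
$Bx=b$, $0\le x\le u$ can be counted in time $g(d,\Delta)\,L^{2^{O(d)}}$, where
$L$ includes the encoding of~$u$. Under the Exponential Time Hypothesis, they
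cannot be counted in time $g(d)\,L^{o(2^d)}$, even for $\Delta=1$.
\end{theorem}

\begin{proof}
Slack variables for the upper bounds raise the treedepth by at most one and
reduce the problem to evaluating a partition function. So it suffices to bound
$w$, $N$ and $D$ for a matrix of treedepth~$d$. Bounds of this kind are known,
see \cite{BKKPS}, and we include the short arguments.

Order the columns by a depth-first traversal of the forest, with each node before
its descendants. Let $X$ be an initial segment. If a row meets both $X$ and
$E\setminus X$, then its support in $X$ consists of ancestors of the first column
outside $X$. So the vectors of the row space supported in $X$ or in
$E\setminus X$ span a subspace of codimension at most~$d$. This codimension is
$\lambda(X)$. A caterpillar in this order shows that $w\le d$.

We claim that for every $Z\subseteq E$, the left kernel of the submatrix $B_Z$ is
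spanned by integer vectors with at most $2^d$ nonzero entries and with
$\ell_1$-norm at most $\beta_d=(2\Delta)^{2^d-1}$. For $d=0$ we take unit
vectors. For $d>0$ the trees of the forest involve disjoint sets of rows, so we
may assume that there is one tree. By induction the claim holds, with $d-1$, for
the columns of $Z$ other than the root. The root imposes at most one more
equation. Its solutions are spanned by integer combinations of two of the earlier
vectors, of norm at most $2\Delta\beta_{d-1}^2=\beta_d$.

Apply the claim to the complement $Z$ of a cocircuit. The vectors of the row
space that vanish on $Z$ form a line. This line therefore contains a nonzero
integer vector with at most $d2^d$ nonzero entries, each of absolute value at
most $\Delta\beta_d$. Hence $N\le(n+1)^{d2^d}$ and $D\le(\Delta\beta_d)!$.
Theorem~\ref{th:algorithm} now gives the upper bound.

\smallskip
For the lower bound we use the following consequence of the hypothesis
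\cite{IPZ}: for some $\varepsilon>0$, Subset Sum with $\ell$ nonnegative integers
of $O(\ell)$ bits cannot be solved in time $O(2^{\varepsilon\ell})$. As in the
lower bound for $k$-SUM~\cite{PW}, we split the instance into $k$ equal groups,
adding zeros if necessary. Let $S_i$ be the multiset of the $m=2^{\ell/k}$ subset
sums of group~$i$.

For integers $K>\tau\ge0$ and a set $J\subseteq\{1,\dots,k\}$, consider the
following system in nonnegative integer variables, with $s_0=0$ and $s_k=\tau$:
\begin{equation}\label{eq:gadget}
\begin{aligned}
  s_i&=s_{i-1}+x_i &&(1\le i\le k),\\
  y_{i,a}+y'_{i,a}&=K-1 &&(i\in J,\ a\in S_i),\\
  y_{i,a}+y''_{i,a}+x_i&=K-1+a &&(i\in J,\ a\in S_i).
\end{aligned}
\end{equation}
All variables are bounded and $\Delta=1$. Arranging the $s_i$ in a balanced
binary tree shows that the treedepth is at most $\lceil\log_2(k+1)\rceil+3$.

For given $x_i$, the variable $y_{i,a}$ has $K-(x_i-a)_+$ possible values. So if
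$n_J$ is the number of solutions, then
\[
  \sum_J(-1)^{|J|}K^{m(k-|J|)}\,n_J
  =\sum_{x_1+\dots+x_k=\tau}\ \prod_{i=1}^k
   \Bigl(K^m-\prod_{a\in S_i}\bigl(K-(x_i-a)_+\bigr)\Bigr).
\]
This is a polynomial in $K$ of degree at most $k(m-1)$, which we can interpolate.
Its coefficient of $K^{k(m-1)}$ is
\[
  c(\tau)=\sum_{x_1+\dots+x_k=\tau}\ \prod_{i=1}^k\sum_{a\in S_i}(x_i-a)_+ ,
\]
and we have
\[
  (1-z)^{2k}\sum_{\tau\ge0}c(\tau)z^\tau=z^k\prod_{i=1}^k\sum_{a\in S_i}z^a .
\]
Thus $2k+1$ values of $c$ give the number of subsets with any prescribed sum.

For fixed $k$ we have used $O(m)$ counting problems, each of length
$m\,\ell^{O(1)}$. An algorithm with exponent $o(2^d)=o(k)$ would therefore solve
Subset Sum in time $O(2^{\varepsilon\ell})$ for every $\varepsilon>0$, by taking
$k$ large.
\end{proof}

\begin{remark}
Replace the first line of~\eqref{eq:gadget} by the single equation
$\sum_ix_i=\tau$. The result is a two-stage stochastic program with $k$
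first-stage variables, in which every scenario has three variables and two
equations. Under the same hypothesis, its solutions cannot be counted in time
$g(k)L^{o(k)}$. So counting is not fixed-parameter tractable even for two stages.
\end{remark}

\subsection{The resulting algorithm}

We close with a summary of the procedure behind the upper bounds in
Theorems~\ref{th:main}, \ref{th:algorithm} and~\ref{th:treedepth}. It does not
need to know the class $\cM$ or the forest.

\begin{algorithm}[Counting along a branch decomposition]\mbox{}\\
\textbf{Input:} an integer matrix $B$ with no nonzero nonnegative kernel vector,
and an integer vector $b$\\
\textbf{Output:} the number $\phi_B(b)$
\begin{enumerate}
\item Compute a rooted branch decomposition of $M(B)$, the walls of its nodes,
and the number $D$ (Section~\ref{s:merge}).
\item For each node $X$, from the leaves upward:
\begin{enumerate}
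\item Compute $K_X$ and $\Lambda_X$, and partition $K_X$ into half-open cells
(Section~\ref{s:table}).
\item If $X$ is a leaf, store the polynomial $1$.
\item Otherwise, for each cell and each residue, evaluate~\eqref{eq:convolution}
on the grid~\eqref{eq:grid}, and store the interpolating polynomial.
\end{enumerate}
\item Return $0$ if $b\notin K_E\cap\Lambda_E$. Otherwise return the value at $b$
given by the table of the root.
\end{enumerate}
\end{algorithm}

\end{document}
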